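# A short proof of the Cuenca–Olshanski mixing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenca and Olshanski adapted Kerov's mixing construction to $p_2$-harmonic functionals that are positive on Hall–Littlewood functions with parameter $-1/q$. Their proof rests on a positivity theorem derived from Hironaka's theory of spherical functions on $p$-adic Hermitian matrices. We prove their three main results, together with that positivity theorem, from textbook facts. The only count involving a Hermitian form is the number of non-isotropic points in a finite projective space. A short uniqueness argument replaces all the others.

## 1. Introduction

### The theorem

Fix a prime power $q$ and put $t=1/q$. Write $n(\alpha)=\sum_i(i-1)\alpha_i$. Let $A$ and $B$ be two copies of $\mathrm{Sym}=\mathbb R[p_1,p_2,\dots]$, with the Hall–Littlewood scalar products of parameters $t^2$ and $-t$ respectively, and with the bases
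$$P_\mu:=P_\mu(\,\cdot\,;t^2)\in A,\qquad \widetilde P_\lambda:=(-1)^{n(\lambda)}P_\lambda(\,\cdot\,;-t)\in B .$$
A linear functional on $A$ or $B$ is *positive* if it is nonnegative on the corresponding basis.

Let $\Phi$ be the cone of positive functionals $\varphi$ on $A$ with $\varphi(p_1f)=\varphi(f)$ for all $f$. Let $\Psi$ be the cone of positive functionals $\psi$ on $B$ with $\psi(p_2g)=\psi(g)$ for all $g$. Let $\Psi^{(0)}$ and $\Psi^{(1)}$ be its subcones supported in even and in odd degrees.

Let $\pi:A\to B$ be the algebra map $p_k\mapsto p_{2k}$, so that $\pi(f)=f(x_1^2,x_2^2,\dots)$. Let $\widetilde\Delta:B\to A\otimes B$ be the adjoint of $f\otimes g\mapsto\pi(f)g$, and put
$$\varphi\circledast\psi=(\varphi\otimes\psi)\circ\widetilde\Delta .$$
For $r,s\ge0$ and homogeneous $f,g$, put $\varphi_r(f)=r^{\deg f}\varphi(f)$ and $\psi_s(g)=s^{(\deg g)/2}\psi(g)$, with $0^0=1$.

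**Theorem 1** (Cuenca–Olshanski [CO], for odd $q$).

**(a) Mixing.** Let $\varphi\in\Phi$, $\psi\in\Psi$, and $r,s\ge0$ with $2r+s=1$. Then $\varphi_r\circledast\psi_s\in\Psi$. It lies in $\Psi^{(j)}$ if $\psi$ does, and its value at $1$ is $\varphi(1)\psi(1)$. If $\psi\in\Psi^{(1)}$, replacing $\psi_s$ by $g\mapsto s^{(\deg g-1)/2}\psi(g)$ gives an element of $\Psi^{(1)}$ whose value at $p_1$ is $\varphi(1)\psi(p_1)$.

**(b) Embeddings.** For $j\in\{0,1\}$, let $\pi_j^*:B\to A$ be the adjoint of $f\mapsto p_1^j\pi(f)$. For homogeneous $g$ put
$$\psi^{(j)}(g)=(1+t)^j\,2^{-(\deg g-j)/2}\,\varphi(\pi_j^*g).$$
Then $\varphi\mapsto\psi^{(j)}$ embeds $\Phi$ in $\Psi^{(j)}$, and $\psi^{(j)}(p_1^j)=\varphi(1)$.

**(c) Mackey formula.** Let $\Delta$ be the usual coproduct and $\xi$ the algebra map $p_k\mapsto2p_k$. Then
$$\widetilde\Delta(\pi(f)g)=(\xi\otimes\pi)(\Delta f)\cdot\widetilde\Delta(g).$$

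In [CO], part (a) is Theorem 5.5 with its corollaries, part (b) is Theorems 4.1 and 4.2, and part (c) is Theorem 6.1. The difficulty in (a) and (b) lies in the following statement, which [CO] imports and which we prove in full.

**Theorem 2** (Hironaka [H1, H2]; Shen–Van Peski [SV1, SV2]). For all partitions $\mu,\nu$, the product $\pi(P_\mu)\widetilde P_\nu$ is a nonnegative linear combination of the $\widetilde P_\lambda$.

### Earlier proofs

The proof in [CO] takes Theorem 2 from Shen and Van Peski. They deduce it from Hironaka's determination of the spherical functions and the spherical transform on $p$-adic Hermitian matrices.

The most elementary earlier route that I know is Corato-Zanarella's proof [CZ] of Hironaka's description of this Hecke module. For an arbitrary Hermitian lattice $L$ and a uniformizer $z$, he determines the type of every lattice between $zL$ and $L$ by block reductions of Gram matrices. He counts these lattices using the orders of the finite unitary groups and the numbers of isotropic subspaces. He then matches the counts with straightening relations.

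### What is new

The contribution is the proof, which has two new ingredients.

1. **One Hecke operator suffices** (§3.5). For general $L$ we examine only the maximal sublattices. The other generating Hecke operators are evaluated only when the invariants of $L$ are far apart, where the answer is read off a triangular matrix. Commutativity then forces the formula for all $L$. This removes the spherical-function theory from the first route, and the general classification, enumeration and matching from the second.

2. **$\widetilde\Delta$ is an algebra homomorphism** (Lemma 3). This replaces the four separate power-sum computations in [CO, §§4–6].

The lattice model is the one underlying the works above. The rules (4) and the statements of Lemmas 5 and 6 correspond to special cases of results in [CZ], and a Pieri rule for $p_2$ appears in [CO1]. We prove them directly. Studying a Hecke module deep in the Weyl chamber is a familiar idea; see [SaV]. That (b) is a limiting case of (a) is remarked in [CO].

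### What is quoted

Besides linear algebra, we use three standard facts from Macdonald's book [M]. None involves Hermitian forms or relates two different parameters. Let $|\tau|<1$.

**(M1)** [III (2.1)] If $\lambda$ has at most $N$ parts, then $P_\lambda(x_1,\dots,x_N;\tau)$ is a positive multiple of
$$\sum_{w\in S_N}w\Big(x^\lambda\prod_{i<j}\frac{x_i-\tau x_j}{x_i-x_j}\Big).$$

**(M2)** [III §4] The scalar product of parameter $\tau$ is given by
$$\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}\prod_k m_k(\rho)!\,\Big(\frac{k}{1-\tau^k}\Big)^{m_k(\rho)},$$
where $m_k(\rho)$ is the multiplicity of $k$ in $\rho$. It is positive definite, and the $P_\lambda(\,\cdot\,;\tau)$ form an orthogonal basis.

**(M3)** [III (3.4), the classical Hall algebra] Let $O=\mathbb F_{q^2}[[z]]$ and $O_\lambda=\bigoplus_iO/z^{\lambda_i}O$. The elements $h^{\mu}=q^{-2n(\mu)}P_\mu$ satisfy $h^\mu h^\nu=\sum_\lambda G^\lambda_{\mu\nu}h^\lambda$, where $G^\lambda_{\mu\nu}$ counts the submodules of $O_\lambda$ that are isomorphic to $O_\nu$ and have quotient isomorphic to $O_\mu$.

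We also recall that $P_{(1^d)}$ is the elementary symmetric function $e_d$.

## 2. Theorem 2 implies Theorem 1

**Lemma 3.** $\widetilde\Delta$ is the algebra homomorphism given by
$$p_{2k}\mapsto 2p_k\otimes1+1\otimes p_{2k},\qquad p_{2k-1}\mapsto1\otimes p_{2k-1}.$$

*Proof.* By (M2), the adjoint of multiplication by $p_k$ is $p_k^\perp=\frac{k}{1-\tau^k}\,\partial/\partial p_k$, with $\tau=t^2$ on $A$ and $\tau=-t$ on $B$. Since $(-t)^{2k}=(t^2)^k$, the Leibniz rule gives
$$p_{2k}^\perp(\pi(f)g)=2\pi(p_k^\perp f)\,g+\pi(f)\,p_{2k}^\perp g,\qquad p_{2k-1}^\perp(\pi(f)g)=\pi(f)\,p_{2k-1}^\perp g .$$
Taking adjoints, $\widetilde\Delta(p_ig)$ equals $\widetilde\Delta(g)$ times the stated image of $p_i$. Finally, $\widetilde\Delta(1)=1\otimes1$. ∎

*Proof of Theorem 1.* The algebra maps $\widetilde\Delta\circ\pi$ and $(\xi\otimes\pi)\circ\Delta$ agree on every $p_k$. Since $\widetilde\Delta$ is multiplicative, (c) follows.

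For (a) and (b), suppose that $\varphi',\psi'$ are positive functionals with
$$\varphi'(p_1f)=r\varphi'(f),\qquad\psi'(p_2g)=s\psi'(g),\qquad 2r+s=1.\tag{1}$$
By Theorem 2 and orthogonality, $\widetilde\Delta\widetilde P_\lambda$ is a nonnegative combination of the $P_\mu\otimes\widetilde P_\nu$. So $\varphi'\circledast\psi'$ is positive. By Lemma 3,
$$(\varphi'\circledast\psi')(p_2g)=(2r+s)\,(\varphi'\circledast\psi')(g),$$
so $\varphi'\circledast\psi'\in\Psi$. Lemma 3 also shows, for $j=0,1$, that this functional takes the value $\varphi'(1)\psi'(p_1^j)$ at $p_1^j$, and that it is supported in degrees of parity $j$ whenever $\psi'$ is.

For (a), take $\varphi'=\varphi_r$, and let $\psi'$ be $\psi_s$ or its odd variant.

For (b), take $\varphi'=\varphi_{1/2}$ and $\psi'(g)=(1+t)^j\langle g,p_1^j\rangle$, which is the coefficient of $p_1^j$ in $g$. This $\psi'$ is positive, and (1) holds with $r=\frac12$, $s=0$. By the definition of the adjoints, $(\mathrm{id}\otimes\psi')\widetilde\Delta=(1+t)^j\pi_j^*$. Hence $\psi^{(j)}=\varphi'\circledast\psi'\in\Psi^{(j)}$. Finally, Lemma 3 gives
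$$\psi^{(j)}\big(p_1^j\pi(p_\rho)\big)=2^{\ell(\rho)-|\rho|}\varphi(p_\rho),$$
so $\psi^{(j)}$ determines $\varphi$. ∎

## 3. Proof of Theorem 2

### 3.1 Polynomials

Fix $N\ge2$. We work in the variables $x_1,\dots,x_N$ and write $f(x^2)=f(x_1^2,\dots,x_N^2)$. For $\alpha\in\mathbb Z_{\ge0}^N$ put
$$F_\alpha=(-q)^{n(\alpha)}\sum_{w\in S_N}\operatorname{sgn}(w)\,w\Big(x^\alpha\prod_{i<j}(x_i+tx_j)\Big).$$
By (M1), for a partition $\lambda$,
$$F_\lambda\ \text{ is a positive multiple of }\ \widetilde P_\lambda(x_1,\dots,x_N)\prod_{i<j}(x_i-x_j).\tag{2}$$
Let $\mathbf 1_S$ be the indicator vector of $S\subseteq\{1,\dots,N\}$. A symmetric factor can be moved inside the sum over $w$, so
$$e_d(x^2)F_\alpha=\sum_{|S|=d}q^{-2\sum_{i\in S}(i-1)}F_{\alpha+2\cdot\mathbf 1_S}.\tag{3}$$

We need two cases of the usual straightening rule, for entries in adjacent positions $k,k+1$:
$$\begin{aligned}F_{\dots,a,a+1,\dots}&=F_{\dots,a+1,a,\dots},\\ F_{\dots,a,a+2,\dots}&=(1+q)F_{\dots,a+1,a+1,\dots}-qF_{\dots,a+2,a,\dots}.\end{aligned}\tag{4}$$
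To prove them, let $\alpha_k=\alpha_{k+1}=a$. The polynomial $x^\alpha(x_{k+1}+tx_k)\prod_{i<j}(x_i+tx_j)$ is symmetric in $x_k,x_{k+1}$, and so is its product with $x_k+x_{k+1}$. Both therefore antisymmetrize to zero, which gives the two rules.

### 3.2 Lattices

Let $\mathbb F=\mathbb F_{q^2}$ and $O=\mathbb F[[z]]$, with the conjugation $\bar c=c^q$ acting on coefficients. A *lattice* is a free $O$-module $L$ of finite rank with an $O$-valued Hermitian form $(\,,)$ of nonzero determinant. The form is linear in its first argument.

The *type* of $L$ is the sequence $\nu_1\ge\nu_2\ge\cdots$ such that the $z^{\nu_i}$ are the invariant factors of a Gram matrix. Thus the sum $\delta_j(\nu)$ of the $j$ smallest entries of $\nu$ is the least valuation of a $j\times j$ minor. Diagonal forms realize every type, and the type of an orthogonal sum is the union of the types.

**Splitting.** Suppose that $K\subseteq L$ is spanned by $m$ vectors whose Gram matrix lies in $z^a\mathrm{GL}_m(O)$, and that $(L,K)\subseteq z^aO$. Then $L=K\oplus K^\perp$, because the linear equations for the orthogonal projection onto $K$ are solvable over $O$.

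It follows that a lattice of type $\nu$ has an orthogonal basis $v_1,v_2,\dots$ with
$$(v_i,v_i)\equiv z^{\nu_i}\pmod{z^{\nu_i+1}}.\tag{5}$$
Indeed, let $a$ be the least valuation of a value of the form. Then $z^{-a}(\,,)$ induces a nonzero Hermitian form on $L/zL$. This form has a vector of norm $1$, since the trace and norm maps $\mathbb F\to\mathbb F_q$ are onto. Split off a lift of that vector and use induction.

Now consider functions $H$ from lattices of rank $N$ to $\mathbb R[x_1,\dots,x_N]$. Define operators $T(f)$ on these functions, depending linearly on $f\in A$, by
$$\big(T(P_\mu)H\big)(L)=q^{2n(\mu)-2(N-1)|\mu|}\sum_{M\subseteq L,\ L/M\cong O_\mu}H(M).\tag{6}$$
Composing two such operators gives a sum over chains $M\subseteq L'\subseteq L$. For fixed $M$, the number of choices of $L'$ is one of the constants $G^\lambda_{\mu\nu}$. Hence (M3) gives
$$T(f)T(f')=T(ff').$$
In particular these operators commute. They are also $\mathbb R[x_1,\dots,x_N]$-linear.

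Put $F(L)=F_\nu$, where $\nu$ is the type of $L$.

**Proposition 4.** $T(f)F=f(x^2)F$ for every $f\in A$.

This implies Theorem 2. Take $f=P_\mu$ and evaluate at a lattice of type $\nu$. By (6), $P_\mu(x^2)F_\nu$ is a nonnegative combination of the $F_\lambda$, with $\lambda$ a partition. Now apply (2), choosing $N\ge2|\mu|+|\nu|$ so that restriction to $N$ variables is injective in the relevant degree.

It remains to prove Proposition 4.

### 3.3 Maximal sublattices

**Lemma 5.** $T(e_1)F=p_2F$.

*Proof.* Let $L$ have type $\nu$ and a basis as in (5). By (3) and (6), we must show that
$$\sum_{M\subset L,\ L/M\cong\mathbb F}F(M)=\sum_{i=1}^Nq^{2(N-i)}F_{\nu+2\cdot\mathbf 1_{\{i\}}}.\tag{7}$$
We compare the two sides block by block. Let $\nu_{h+1}=\dots=\nu_{h+m}=a$ be all the entries of $\nu$ equal to a given $a\ge0$. Let $X$ be the polynomial $F_\lambda$ for the partition $\lambda$ obtained by changing one $a$ to $a+2$. Let $Y$ be the one obtained by changing two $a$'s to $a+1$, with $Y=0$ if $m=1$.

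*The right side.* Put $X_j=F_{\nu+2\cdot\mathbf 1_{\{h+j\}}}$. The rules (4) give $X_1=X$ and $X_{j+1}=(1+q)Y-qX_j$ for $j<m$. Hence $X_j=Y+(-q)^{j-1}(X-Y)$, and the block contributes
$$q^{2(N-h-m)}\big(\kappa_mX+(\beta_m-\kappa_m)Y\big),\tag{8}$$
where
$$\beta_m=\sum_{j=1}^mq^{2(m-j)},\qquad\kappa_m=\sum_{j=1}^mq^{2(m-j)}(-q)^{j-1}.$$

Here $\beta_m$ is the number of points of $\mathbb P^{m-1}(\mathbb F)$. We claim that $\kappa_m$ equals the number $\kappa'_m$ of *non-isotropic* points, meaning those with $\sum c_i\bar c_i\ne0$. Each element of $\mathbb F_q^\times$ is the norm of $q+1$ elements. So appending a coordinate produces a non-isotropic point in $q^2-q-1$ ways from a non-isotropic point, and in $q^2-1$ ways from an isotropic one. Counting also $[0:\dots:0:1]$, we get
$$\kappa'_m=1+(q^2-1)\beta_{m-1}-q\kappa'_{m-1}=q^{2m-2}-q\kappa'_{m-1},\qquad\kappa'_1=1.$$
The numbers $\kappa_m$ satisfy the same recursion, which proves the claim.

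*The left side.* Each $M$ is the kernel of a nonzero $O$-linear map $\chi:L\to\mathbb F$, unique up to a scalar. Put $c_i=\chi(v_i)$, and assign $M$ to the block containing the first $i$ with $c_i\ne0$. Among the $M$ assigned to our block, each point $[c_{h+1}:\dots:c_{h+m}]$ occurs $q^{2(N-h-m)}$ times. For such an $M$ put
$$u=\sum_{i>h}\bar c_i\,z^{a-\nu_i}v_i\in L .$$
By (5),
$$(w,u)\equiv z^a\chi(w)\pmod{z^{a+1}}\quad\text{for all }w\in L,\qquad\quad\chi(u)=\sum_{i=h+1}^{h+m}c_i\bar c_i .$$
In particular $u^\perp\subseteq M$. There are two cases.

* If $\chi(u)\ne0$, splitting gives $L=Ou\oplus u^\perp$. Then $M=Ozu\oplus u^\perp$, so $F(M)=X$.

* If $\chi(u)=0$, choose $i$ in the block with $c_i\ne0$. The Gram matrices of the pairs $u,v_i$ and $u,zv_i$ have the forms
$$z^a\begin{pmatrix}z*&\bar\gamma\\ \gamma&*\end{pmatrix}\qquad\text{and}\qquad z^{a+1}\begin{pmatrix}*&\bar\gamma\\ \gamma&z*\end{pmatrix},$$
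where $\gamma$ is a unit and each $*$ lies in $O$. Their types are therefore $(a,a)$ and $(a+1,a+1)$. Splitting applies to $K=Ou+Ov_i$, so $L=K\oplus K^\perp$ and $M=(Ou+Ozv_i)\oplus K^\perp$. Thus $F(M)=Y$.

So the block contributes (8) to the left side of (7) as well. ∎

### 3.4 Spread types

Call $\nu$ *spread* if $\nu_i-\nu_{i+1}>2N$ for all $i<N$.

**Lemma 6.** If $L$ has spread type, then $(T(e_d)F)(L)=e_d(x^2)F(L)$ for all $d$.

*Proof.* Let $\nu$ be the type of $L$, and take a basis as in (5). The submodules $M$ with $L/M\cong\mathbb F^d$ correspond to the subspaces of codimension $d$ in $L/zL$. By reduced echelon form, each has a unique basis of the form
$$zv_j\quad(j\in S),\qquad\quad v_j+\sum_{i\in S,\ i<j}c_{ij}v_i\quad(j\notin S),$$
with $|S|=d$ and $c_{ij}\in\mathbb F$. A given $S$ occurs $q^{2\sum_{i\in S}(N-i)-d(d-1)}$ times. Multiplied by the factor $q^{d(d-1)-2(N-1)d}$ from (6), this is the coefficient in (3). So it suffices to show that $M$ has type $\nu+2\cdot\mathbf 1_S$.

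The coordinates of this basis form the columns of an upper triangular matrix $U$. By Cauchy–Binet, the $j\times j$ minor of the Gram matrix of $M$ with rows $J$ and columns $J'$ is
$$\sum_{|I|=j}\det U_{IJ}\;\overline{\det U_{IJ'}}\;\prod_{i\in I}(v_i,v_i).$$
Let $I_0$ consist of the last $j$ indices. Since $\nu$ is spread, the terms with $I\ne I_0$ have valuation greater than $\delta_j(\nu)+2N$. The term with $I=I_0$ vanishes unless $J=J'=I_0$, and in that case it has valuation $\delta_j(\nu)+2|S\cap I_0|$. Hence the least valuation of a $j\times j$ minor is $\delta_j(\nu+2\cdot\mathbf 1_S)$, as required. ∎

### 3.5 The uniqueness argument

Call a polynomial *thin* if, in each of its monomials, the exponents of some two of the variables $x_1,\dots,x_N$ differ by at most $7N$. Thin polynomials form a vector space.

**Lemma 7.** If $p_2^mg$ is thin for every $m\ge0$, then $g=0$.

*Proof.* Every thin polynomial is killed by the operator
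$$\Omega=\prod_{i<j}\ \prod_{c=-7N}^{7N}(x_i\partial_i-x_j\partial_j-c).$$
We have $p_2^{-m}\circ x_i\partial_i\circ p_2^m=x_i\partial_i+2mx_i^2/p_2$. Therefore $p_2^{-m}\,\Omega(p_2^mg)$ is a polynomial in $m$ over $\mathbb R(x_1,\dots,x_N)$, with top coefficient
$$g\prod_{i<j}\Big(\frac{2(x_i^2-x_j^2)}{p_2}\Big)^{14N+1}.$$
This polynomial vanishes at every integer $m\ge0$, so $g=0$. ∎

*Proof of Proposition 4.* The $f$ for which the proposition holds form a subalgebra of $A$. So it suffices to show, for each $d$, that the function
$$D=T(e_d)F-e_d(x^2)F$$
is zero.

We first check that every value $D(L)$ is thin. If the type $\nu$ of $L$ is spread, then $D(L)=0$ by Lemma 6. Otherwise $\nu_k-\nu_{k+1}\le2N$ for some $k$. If $zL\subseteq M\subseteq L$ and $M$ has type $\lambda$, then Cauchy–Binet applied to the two inclusions gives
$$\delta_j(\nu)\le\delta_j(\lambda)\le\delta_j(\nu)+2j\qquad\text{for all }j.$$
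Together with (3), this shows that $D(L)$ is a linear combination of polynomials $F_\alpha$ with $|\alpha_i-\nu_i|\le2N$ for all $i$. For these, $|\alpha_k-\alpha_{k+1}|\le6N$. Each such $F_\alpha$ is thin, because $\prod_{i<j}(x_i+tx_j)$ has degree less than $N$ in each variable.

Since $T(e_1)$ commutes with $T(e_d)$, Lemma 5 gives $T(e_1)D=p_2D$. Hence
$$p_2^m\,D(L)=\big(T(e_1)^mD\big)(L)\qquad\text{for all }m\ge0.$$
The right side is a real linear combination of values of $D$, so it is thin. By Lemma 7, $D(L)=0$. ∎

This completes the proofs of Theorems 2 and 1.

**Remark.** Theorem 2 does not extend to all $t\in(0,1)$. Direct expansion in two variables gives
$$P_{(2)}(x^2)\,\widetilde P_{(2)}=\widetilde P_{(6)}+(1-t-t^2)\,\widetilde P_{(4,2)}+(1-t^2)\,\widetilde P_{(3,3)},$$
and the middle coefficient is negative for $t>(\sqrt5-1)/2$.
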